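\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Confluent Contractions and the Unilateral Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator algebra is \emph{confluent} if any two nonzero vectors
can be mapped to the same vector by injective operators in the
algebra. Bercovici, Douglas, Foias, and Pearcy determined the spectral
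picture, the invariant subspaces, the commutant, and the asymptotic
behavior of a completely nonunitary contraction $T$ for which
$H^{\infty}(T)$ is confluent. Their proof draws on the theories of dual
algebras and of the class $C_{0}$. We give a short proof which needs
neither. It begins by showing that, on a space of dimension greater
than one, $H^{\infty}(T)$ is confluent precisely when $T$ is a
quasiaffine transform of the unilateral shift of multiplicity one. It
also follows that such an operator is quasisimilar to the shift
whenever it has a cyclic vector.
\end{abstract}

\maketitle

\section{Introduction}

The transitive algebra problem asks whether an algebra of Hilbert space
operators with no nontrivial invariant subspaces has to be weakly dense
in the algebra of all operators. A counterexample has recently been
announced \cite{openai}, but the answer is affirmative for algebras
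which contain a suitable subalgebra. The first results of this kind are
due to Arveson \cite{arv}. The subalgebras he used, namely the maximal
abelian selfadjoint algebras and the algebra of analytic Toeplitz
operators, force every densely defined linear transformation which
commutes with them to be closable.

Following questions of H. Rosenthal, this \emph{closability property}
was studied systematically by Bercovici, Douglas, Foias, and Pearcy
\cite{BDFP}, and subsequently by Huang \cite{huang}. It is shown in
\cite{BDFP} that the property holds for commutative algebras with a
rationally strictly cyclic vector, and in particular for commutative
confluent algebras. The central result of that paper,
\cite[Theorem 6.4]{BDFP}, describes in detail the completely nonunitary
contractions $T$ such that $H^{\infty}(T)$ is confluent. Its proof
invokes the local characterization of the class $C_{0}$, the theory of
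cyclic operators in that class, the factorization theorem of Brown,
Chevreau, and Pearcy \cite{bcp}, and the existence of invariant
subspaces of infinite index for operators in the class
$\mathbb{A}_{\aleph_{0}}$ \cite{BFP}. We know of no later proof.

Our purpose is to prove the whole of this theorem without any of these
results. The new step is to show, at the outset, that $T$ is a
quasiaffine transform of the unilateral shift $S$. In \cite{BDFP} this
relation is treated as an additional property, and it is deduced from
the structure theorem when $I-T^{*}T$ has finite rank. We have not found
the general statement in the literature. To prove it, we return to a
category argument which serves in \cite{BDFP} to bound the order at zero
of certain meromorphic functions attached to the vectors $h$. We observe
that the same argument bounds the leading Laurent coefficient by a
multiple of $\|h\|$. Replacing $h$ by $T^{n}h$ leaves that coefficient
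unchanged, so it is also bounded by a multiple of
$\lim_{n}\|T^{n}h\|$. This inequality produces a wandering vector for
the isometry associated with $T$, and hence an embedding into $H^{2}$.

Once $T$ is realized as multiplication by $z$ on a dense linear manifold
in $H^{2}$, what remains is elementary function theory. Contractions
which are quasiaffine transforms of shifts of finite multiplicity have
been studied before. Takahashi \cite{tak} found their essential and
approximate point spectra, and Gamal' \cite{gamal-lat} showed that the
intertwining operator induces an isomorphism of invariant subspace
lattices. Multiplicity one allows direct arguments of a few lines, and
we give these rather than appeal to the general results.

Section \ref{sec:prelim} lists the standard facts we use. Section
\ref{sec:rsc} recalls the definitions from \cite{BDFP}, along with a
condensed proof of the closability theorem. The embedding into $H^{2}$
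is constructed in Section \ref{sec:shift}, and the structure theorem is
proved in Section \ref{sec:structure}. In Section \ref{sec:qs} we show
that the four conditions proved to be equivalent in
\cite[Theorem 7.4]{BDFP} are always satisfied under the hypotheses of
that theorem. Thus each of the three theorems of \cite{BDFP} is
recovered, and no result of that paper is assumed. Our references to it
are to the preprint version of August 2009.

\section{Preliminaries\label{sec:prelim}}

All Hilbert spaces are complex, and $\cL(\cH)$ stands for the bounded
operators on $\cH$. We write $\DD$ for the open unit disk, $\TT$ for its
boundary, and $S$ for multiplication by the variable $z$ on the Hardy
space $H^{2}$. A \emph{quasiaffinity} is a bounded injective operator
with dense range. If $XT_{1}=T_{2}X$ for some quasiaffinity $X$, then
$T_{1}$ is a \emph{quasiaffine transform} of $T_{2}$, and we write
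$T_{1}\prec T_{2}$. \emph{Quasisimilarity}, denoted $T_{1}\sim T_{2}$,
means that $T_{1}\prec T_{2}$ and $T_{2}\prec T_{1}$.

If $\cM$ is an invariant subspace for $T\in\cL(\cH)$, we identify the
compression $T_{\cM^{\perp}}$ of $T$ to $\cM^{\perp}$ with the operator
induced by $T$ on $\cH/\cM$. For an inner function $m$, the operator
induced by $S$ on $H^{2}/mH^{2}$ is denoted $S(m)$. Inner functions
which differ by a constant factor are not distinguished.

Besides the canonical factorization of functions in $H^{2}$, we need the
following facts; see \cite{hoffman} for the first two, and
\cite[Theorems II.6.4 and III.2.1]{SzNF} for the third.
\begin{enumerate}
\item[(a)] Let $\cF\subset H^{2}$ contain a nonzero function, and let
$\gcd\cF$ denote the greatest common inner divisor of its elements. The
invariant subspace for $S$ generated by $\cF$ is $(\gcd\cF)H^{2}$. If
$\cF\subset H^{\infty}$, the weak*-closed ideal generated by $\cF$ is
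$(\gcd\cF)H^{\infty}$.
\item[(b)] Every nonnegative bounded function on $\TT$ with integrable
logarithm is the modulus of an outer function $b\in H^{\infty}$. In
particular, given $f,g\in H^{2}$, the choice $|b|=(1+|f|+|g|)^{-1}$
makes both $bf$ and $bg$ bounded.
\item[(c)] If $T\in\cL(\cH)$ is a completely nonunitary contraction,
its minimal unitary dilation $W$ has absolutely continuous spectral
measure, and $u(T)=P_{\cH}u(W)|\cH$ defines a contractive homomorphism
on $H^{\infty}$ which extends the polynomial calculus. Its range is
denoted $H^{\infty}(T)$.
\end{enumerate}
By (c), the map $u\mapsto u(T)$ is continuous from the weak* topology to
the weak operator topology. Since polynomials are weak*-dense, $u(T)$
leaves invariant every invariant subspace for $T$, and $XT=SX$ implies
$Xu(T)h=u\cdot Xh$. It also follows from (c) that for each $h\in\cH$
there is an integrable function $\rho\ge0$ on $\TT$ satisfying
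\begin{equation}\label{eq:rho}
\|u(T)h\|^{2}\le\|u(W)h\|^{2}
=\frac{1}{2\pi}\int_{0}^{2\pi}|u(e^{it})|^{2}\rho(e^{it})\,dt,
\quad u\in H^{\infty}.
\end{equation}
When $\{u\in H^{\infty}:u(T)=0\}=mH^{\infty}$ with $m$ inner, $m$ is
called the \emph{minimal function} of $T$.

\section{Rationally Strictly Cyclic Vectors and Closability\label{sec:rsc}}

The following notions are taken from \cite{BDFP}.

\begin{defn}
Let $\cA\subset\cL(\cH)$ be a unital algebra.
\begin{enumerate}
\item $\cA$ has the \emph{closability property} if a densely defined
linear transformation $L$ is closable whenever $AL\subset LA$ for all
$A\in\cA$.
\item A vector $h_{0}$ is \emph{rationally strictly cyclic} for $\cA$ if
each $x\in\cH$ satisfies $B_{x}x=A_{x}h_{0}$ for some
$A_{x},B_{x}\in\cA$ with $B_{x}$ injective.
\item $\cA$ is \emph{confluent} if any nonzero $h_{1},h_{2}\in\cH$
satisfy $B_{1}h_{1}=B_{2}h_{2}$ for some injective $B_{1},B_{2}\in\cA$.
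\end{enumerate}
\end{defn}

For a confluent algebra, any nonzero vector can serve as $h_{0}$. The
next result, which is \cite[Theorem 4.4]{BDFP}, explains the interest of
these notions; it is not needed later. The proof is the original
computation, shortened by arranging it around one symmetric identity.

\begin{thm}
A commutative unital algebra $\cA$ which has a rationally strictly
cyclic vector has the closability property.
\end{thm}

\begin{proof}
With the notation of the definition, we have
\begin{equation}\label{eq:sym}
B_{y}A_{x}y=A_{x}A_{y}h_{0}=B_{x}A_{y}x,\quad x,y\in\cH.
\end{equation}
Let $L$ commute with $\cA$ and have dense domain $\cD$, and suppose that
$y_{n}\in\cD$, $y_{n}\to0$, and $Ly_{n}\to k$. Fix $x\in\cD$ and set
$w=Lx$. For $y\in\cD$, apply $B_{w}L$ to \eqref{eq:sym}, and then use
\eqref{eq:sym} for the pair $w,y$:
\[
B_{y}B_{w}A_{x}Ly=B_{x}B_{w}A_{y}w=B_{y}B_{x}A_{w}y.
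\]
Hence $B_{w}A_{x}Ly=B_{x}A_{w}y$. Taking $y=y_{n}$ and passing to the
limit gives $A_{x}k=0$, so $A_{k}x=0$ by \eqref{eq:sym}. As $x\in\cD$
was arbitrary, $A_{k}=0$. Thus $B_{k}k=0$, and $k=0$.
\end{proof}

\section{Confluence and the Unilateral Shift\label{sec:shift}}

From now on $T\in\cL(\cH)$ is a completely nonunitary contraction and
$\dim\cH>1$. The restriction on the dimension is also in force in
\cite[Section 6]{BDFP}. It cannot be omitted, because the scalars form a
confluent algebra on a space of dimension one.

\begin{lem}\label{lem:inj}
If $H^{\infty}(T)$ is confluent, then $u(T)$ is injective for every
nonzero $u\in H^{\infty}$.
\end{lem}

\begin{proof}
Suppose that $u(T)h=0$ with $h\ne0$. Given $k\ne0$, choose injective
$B_{1},B_{2}\in H^{\infty}(T)$ with $B_{1}h=B_{2}k$. Then
$B_{2}u(T)k=B_{1}u(T)h=0$. Thus each $u(T)$ is either injective or zero.

If $u(T)=0$ for some $u\ne0$, then (a) shows that $T$ has a minimal
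function $m$, necessarily nonconstant. By the preceding paragraph, $m$
is not a product of two nonconstant inner functions. An inner function
without zeros has an inner square root, so $m$ has a zero $\lambda$, and
then $m=(z-\lambda)/(1-\bar{\lambda}z)$. Therefore $T=\lambda I$ and
$H^{\infty}(T)=\CC I$, which is not confluent when $\dim\cH>1$.
\end{proof}

Assume that $H^{\infty}(T)$ is confluent, and fix $h_{0}\ne0$. As in
\cite{BDFP}, we attach to $h\in\cH$ the meromorphic function
$h/h_{0}=u/v$, where $u,v\in H^{\infty}$, $v\ne0$, and
$v(T)h=u(T)h_{0}$. A second such pair $u_{1},v_{1}$ satisfies
$(v_{1}u-vu_{1})(T)h_{0}=0$, so $u/v=u_{1}/v_{1}$ by Lemma
\ref{lem:inj}. The map $h\mapsto h/h_{0}$ is linear and injective, and
$(Th)/h_{0}=z\cdot(h/h_{0})$.

The category argument below is that of \cite[Lemma 6.2]{BDFP}. What we
add is the bound on the numerator.

\begin{lem}\label{lem:baire}
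If $H^{\infty}(T)$ is confluent, there are an integer $p$ and a constant
$C$ with the following property. For each $h\in\cH$ one can find
$u,v\in H^{\infty}$ such that
\[
z^{p}\,\frac{h}{h_{0}}=\frac{u}{v},\qquad v(0)=1,\qquad
\|u\|_{\infty}\le C\|h\|.
\]
\end{lem}

\begin{proof}
For $n\ge1$, let $\cF_{n}$ consist of the vectors $h$ such that
\begin{equation}\label{eq:Fn}
T^{n}v(T)h=u(T)h_{0}
\end{equation}
for some $u,v\in H^{\infty}$ with $\|u\|_{\infty},\|v\|_{\infty}\le n$
and $v(0)=1$. Every $h$ satisfies $T^{j}v(T)h=u(T)h_{0}$ for some
$j\ge0$ and $u,v\in H^{\infty}$ with $v(0)=1$. Applying $T^{n-j}$, we
see that $h\in\cF_{n}$ for large $n$.

Each $\cF_{n}$ is closed. Indeed, let $h_{i}\in\cF_{n}$ converge to $h$,
with corresponding functions $u_{i},v_{i}$. Along a subsequence,
$u_{i}\to u$ and $v_{i}\to v$ in the weak* topology, and $u,v$ satisfy
the same bounds and normalization. We have
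$u_{i}(T)h_{0}\to u(T)h_{0}$ weakly, and
$v_{i}(T)h_{i}=v_{i}(T)(h_{i}-h)+v_{i}(T)h\to v(T)h$ weakly, so
\eqref{eq:Fn} holds in the limit.

By Baire's theorem, some $\cF_{p}$ contains a closed ball, say with
center $x$ and radius $r>0$. Given $h\ne0$, let $u_{1},v_{1}$ correspond
to $x$, and let $u_{2},v_{2}$ correspond to $x+rh/\|h\|$. Subtraction
yields
\[
z^{p}\,\frac{h}{h_{0}}
=\frac{\|h\|}{r}\cdot\frac{u_{2}v_{1}-u_{1}v_{2}}{v_{1}v_{2}},
\]
and the lemma follows with $C=2p^{2}/r$.
\end{proof}

\begin{lem}\label{lem:phi}
If $H^{\infty}(T)$ is confluent, there is a nonzero linear functional
$\varphi$ on $\cH$ such that
\[
\varphi(Th)=0\quad\text{and}\quad|\varphi(h)|\le C\|T^{n}h\|,
\qquad h\in\cH,\ n\ge0.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:baire}, the orders at $0$ of the functions $h/h_{0}$,
$h\ne0$, are bounded below. Let $d$ be the least of them, and let
$\varphi(h)$ be the coefficient of $z^{d}$ in the Laurent expansion of
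$h/h_{0}$ at $0$. Then $\varphi$ is linear, $\varphi\ne0$, and
$\varphi(Th)=0$.

Suppose that $\varphi(h)\ne0$. Lemma \ref{lem:baire}, applied to
$T^{n}h$, gives
\[
u=z^{p+n}\,v\,\frac{h}{h_{0}},\qquad v(0)=1,\qquad
\|u\|_{\infty}\le C\|T^{n}h\|.
\]
The first nonzero Taylor coefficient of $u$ is therefore $\varphi(h)$,
and so $|\varphi(h)|\le\|u\|_{\infty}\le C\|T^{n}h\|$.
\end{proof}

The isometry $V$ in the next proof is the familiar isometric asymptote
of $T$; see \cite{kerchy}. Its relevance to the relation $T\prec S$ is
already visible in \cite[Proposition 7.6]{BDFP}, and the easy half of
the theorem is contained in \cite[Proposition 5.2]{BDFP}.

\begin{thm}\label{thm:shift}
Let $T$ be a completely nonunitary contraction on a space of dimension
greater than one. Then $H^{\infty}(T)$ is confluent if and only if
$T\prec S$.
\end{thm}

\begin{proof}
Assume that $H^{\infty}(T)$ is confluent. The sequences $\|T^{n}h\|$ are
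nonincreasing, so by polarization
$\lim_{n}\langle T^{n}h,T^{n}k\rangle$ exists and defines a positive
semidefinite form on $\cH$. Factoring out the null vectors and
completing, we obtain a Hilbert space $\cK$ and a contraction
$Z:\cH\to\cK$ with dense range such that $\|Zh\|=\lim_{n}\|T^{n}h\|$.
Since $\|ZTh\|=\|Zh\|$, there is an isometry $V$ on $\cK$ with $VZ=ZT$.

Lemma \ref{lem:phi} gives $|\varphi(h)|\le C\|Zh\|$. Hence
$\varphi(h)=\langle Zh,e\rangle$ for a nonzero vector $e\in\cK$, and
$e\perp V\cK$ because $\varphi(Th)=0$. The vectors $V^{n}e$, $n\ge0$,
are thus pairwise orthogonal and have equal norms. By Bessel's
inequality,
\[
Xh=\sum_{n=0}^{\infty}\langle Zh,V^{n}e\rangle z^{n}
\]
defines a bounded operator $X:\cH\to H^{2}$. We have $XT=SX$, and
$X\ne0$ since $(Xh)(0)=\varphi(h)$.

Choose $k$ with $Xk\ne0$. Given $h\ne0$, there are nonzero
$u,v\in H^{\infty}$ with $u(T)h=v(T)k$. Then $u\cdot Xh=v\cdot Xk\ne0$,
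so $X$ is injective. The closure of $X\cH$ equals $\theta H^{2}$ for an
inner function $\theta$, and the quasiaffinity $h\mapsto(Xh)/\theta$
shows that $T\prec S$.

Conversely, let $X$ be a quasiaffinity with $XT=SX$. The identity
$Xu(T)h=u\cdot Xh$ shows that $u(T)$ is injective for $u\ne0$. Given
nonzero $h_{1},h_{2}$, choose an outer function $b$ such that
$u_{j}=b\cdot Xh_{j}$ is bounded for $j=1,2$. Then $u_{1},u_{2}\ne0$ and
$u_{2}(T)h_{1}=u_{1}(T)h_{2}$, since both sides have the same image
under $X$.
\end{proof}

\section{The Structure of Confluent Contractions\label{sec:structure}}

Throughout this section $H^{\infty}(T)$ is confluent. We fix a
quasiaffinity $X$ with $XT=SX$, and we identify each vector $h$ with the
function $Xh$. Thus \emph{$\cH$ is a dense linear manifold in $H^{2}$,
the inclusion is continuous, and $u(T)$ is multiplication by $u$}. In
particular $\gcd\cH=1$. Norms, inner products, and closures are those of
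$\cH$, unless the subscript $2$ indicates $H^{2}$.

The first lemma is the case of multiplicity one of the theorem in
\cite{gamal-lat}.

\begin{lem}\label{lem:lat}
Let $\cM\ne\{0\}$ be an invariant subspace for $T$, and set
$m=\gcd\cM$. Then $\cM=\cH\cap mH^{2}=\overline{m\cH}$.
\end{lem}

\begin{proof}
Clearly $\cM\subset\cH\cap mH^{2}$. Let $k=mf\in\cH$ with $f\in H^{2}$,
and consider the weak*-closed ideal $J=\{u\in H^{\infty}:uk\in\cM\}$.
Given a nonzero $h\in\cM$, write $h=mg$, and choose an outer function
$b$ for which $bf$ and $bg$ are bounded. Then
\[
(bg)k=(bf)h\in\cM,
\]
so $bg\in J$. The functions $g$ obtained in this way have no nonconstant
common inner divisor. Hence $J=H^{\infty}$ by (a), and $k\in\cM$. This
proves the first equality. The second follows by applying the first to
the invariant subspace $\overline{m\cH}$, whose greatest common inner
divisor is also $m$.
\end{proof}

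Within this section, the next two lemmas serve only to produce the
relation $S(m)\prec T_{\cM^{\perp}}$. Both are of a standard kind. The
first is a version of the dilation argument in
\cite[Proposition 7.2]{BDFP}, and statements like the second are
familiar from the arithmetic of inner functions
\cite[Chapter III]{Berco}.

\begin{lem}\label{lem:Y}
For each $h\in\cH$ there is an outer function $b\in H^{\infty}$ such
that $Yf=bhf$ defines a bounded operator $Y:H^{2}\to\cH$.
\end{lem}

\begin{proof}
Take $\rho$ as in \eqref{eq:rho}, and choose $b$ with
$|b|^{2}=(1+\rho)^{-1}$. Then $\|bhf\|\le\|f\|_{2}$ for polynomials $f$,
so $Y$ extends continuously to $H^{2}$. The extension is given by the
same formula, because convergence in either space implies pointwise
convergence in $\DD$.
\end{proof}

\begin{lem}\label{lem:prime}
For each inner function $m$ there is a nonzero $h\in\cH$ such that
$\gcd\{m,h\}=1$.
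\end{lem}

\begin{proof}
Choose unit vectors $x_{0},x_{1},\ldots\in\cH$ whose linear span is
dense in $H^{2}$, and set $g_{t}=\sum_{j}t^{j}x_{j}\in\cH$ for
$0\le t\le1/2$. If $y\in H^{2}$ is not zero, then
$\sum_{j}t^{j}\langle x_{j},y\rangle_{2}$ is a nonzero analytic function
of $t\in\DD$. Consequently,
\begin{equation}\label{eq:fin}
\text{a proper closed subspace of $H^{2}$ contains $g_{t}$ for only
finitely many $t$.}
\end{equation}
Thus, for all $t$ outside a countable set, $g_{t}$ is not the zero
function and has no zero in common with $m$. For these $t$, the function
$\gcd\{m,g_{t}\}$ is a singular inner function. Its measure has the form
$\rho_{t}\,d\mu$, where $\mu$ is the measure of the singular factor of
$m$ and $0\le\rho_{t}\le1$. It suffices to show that $\rho_{t}=0$ in
$L^{1}(\mu)$ for some $t$.

Suppose not. Since $L^{1}(\mu)$ is separable and there are uncountably
many indices, some $\rho_{s}$ has the property that each of its
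neighborhoods contains $\rho_{t}$ for infinitely many $t$. Choose
distinct $t_{1},t_{2},\dots$ with
$\sum_{i}\|\rho_{t_{i}}-\rho_{s}\|_{1}<\|\rho_{s}\|_{1}$. The function
\[
\omega=\inf_{i}\rho_{t_{i}}\ge\rho_{s}-\sum_{i}|\rho_{t_{i}}-\rho_{s}|
\]
is nonnegative and has positive integral. The singular inner function
$\theta$ with measure $\omega\,d\mu$ is therefore not constant, while
$g_{t_{i}}\in\theta H^{2}$ for all $i$. This contradicts
\eqref{eq:fin}.
\end{proof}

We are ready to prove \cite[Theorem 6.4]{BDFP}. The algebraic step in
(2), and the use of eigenvectors in (5) and (6), follow that paper.

\begin{thm}\label{thm:main}
Let $T\in\cL(\cH)$ be a completely nonunitary contraction, with
$\dim\cH>1$, for which $H^{\infty}(T)$ is confluent.
\begin{enumerate}
\item The spectrum of $T$ is $\overline{\DD}$, and its essential
spectrum is $\TT$.
\item If $\lambda\in\DD$, then $\lambda I-T$ is injective, and its range
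is closed and of codimension one.
\item If $E\subset\DD$ has an accumulation point in $\DD$, in particular
if $E=\DD$, then $\bigvee\{\ker(\lambda I-T^{*}):\lambda\in E\}=\cH$.
\item Each invariant subspace $\cM\ne\{0\}$ for $T$ equals
$\overline{m(T)\cH}$ for an inner function $m$ such that
$T_{\cM^{\perp}}\sim S(m)$. Moreover, every inner function $m$ is the
minimal function of $T_{(m(T)\cH)^{\perp}}$.
\item The commutant of $T$ is $H^{\infty}(T)$.
\item $T$ is of class $C_{10}$; that is, $T^{*n}\to0$ strongly, and
$\lim_{n}\|T^{n}h\|>0$ for all $h\ne0$.
\end{enumerate}
In particular, $T^{*}$ belongs to the class $\mathcal{B}_{1}(\DD)$ of
Cowen and Douglas \cite{CD}.
\end{thm}

\begin{proof}
Evaluation at $\lambda\in\DD$ is a bounded functional on $\cH$, and it
is not zero because $\cH$ is dense in $H^{2}$. Write it as
$h(\lambda)=\langle h,k_{\lambda}\rangle$ with $k_{\lambda}\in\cH$.

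We begin with (2). Multiplication by $z-\lambda$ is injective, and its
range is orthogonal to $k_{\lambda}$. Conversely, let $h\in\cH$ vanish
at $\lambda$, so that $h=(z-\lambda)f$ with $f\in H^{2}$. Pick $g\in\cH$
with $g(\lambda)\ne0$, and an outer function $b$ for which $u=bf$ and
$v=bg$ are bounded. Then $vh=(z-\lambda)ug$ and $v(\lambda)\ne0$.
Writing $v=v(\lambda)+(z-\lambda)w$ with $w\in H^{\infty}$, we obtain
\[
v(\lambda)h=(z-\lambda)(ug-wh)\in(T-\lambda I)\cH.
\]
Thus $(T-\lambda I)\cH=\{k_{\lambda}\}^{\perp}$. This proves (2) and
shows that
\begin{equation}\label{eq:ker}
\ker(\bar{\lambda}I-T^{*})=\CC k_{\lambda},\quad\lambda\in\DD.
\end{equation}
The operator $\lambda I-T$ is Fredholm of index $-1$ for $|\lambda|<1$,
and invertible for $|\lambda|>1$. Since the index is locally constant,
(1) follows. By \eqref{eq:ker}, a vector orthogonal to the spaces in (3)
is an analytic function vanishing on $\{\bar{\lambda}:\lambda\in E\}$,
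and so it is zero. This proves (3). The assertion about
$\mathcal{B}_{1}(\DD)$ restates (2) and (3).

To prove (4), let $m$ be any inner function, and set
$\cM=\overline{m\cH}=\cH\cap mH^{2}$. By Lemma \ref{lem:lat}, every
nonzero invariant subspace arises in this way. For $u\in H^{\infty}$,
the equation $u(T_{\cM^{\perp}})=0$ means that $u\cH\subset mH^{2}$.
As $\cH$ is dense in $H^{2}$, this happens exactly when $m$ divides $u$.
So the minimal function of $T_{\cM^{\perp}}$ is $m$.

The inclusion of $\cH$ in $H^{2}$ induces a quasiaffinity
$\cH/\cM\to H^{2}/mH^{2}$, and therefore $T_{\cM^{\perp}}\prec S(m)$.
For the opposite relation, take $h$ as in Lemma \ref{lem:prime} and
$Yf=bhf$ as in Lemma \ref{lem:Y}. Then $YS=TY$, and $Yf\in\cM$ if and
only if $m$ divides $f$. Hence $Y$ induces an injective operator
$H^{2}/mH^{2}\to\cH/\cM$ intertwining $S(m)$ and $T_{\cM^{\perp}}$. Its
range is dense. Indeed, the invariant subspace $\overline{\cM+YH^{2}}$
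contains $m\cH$ and $bh$, so its greatest common inner divisor is $1$,
and it equals $\cH$ by Lemma \ref{lem:lat}. This completes the proof of
(4).

If $A\in\cL(\cH)$ commutes with $T$, then \eqref{eq:ker} gives
$A^{*}k_{\lambda}=\overline{w(\lambda)}k_{\lambda}$ for scalars
$w(\lambda)$ with $|w(\lambda)|\le\|A\|$. In other words, $Ah=wh$ for
all $h\in\cH$. Near any given point of $\DD$ we can write $w=(Ah)/h$
with $h$ not vanishing there. Thus $w\in H^{\infty}$ and $A=w(T)$, which
proves (5).

Finally, $T^{*n}k_{\lambda}=\bar{\lambda}^{n}k_{\lambda}\to0$, so
$T^{*n}\to0$ strongly by (3). The inequality
$\|h\|_{2}=\|z^{n}h\|_{2}\le\|X\|\,\|T^{n}h\|$ gives the rest of (6).
\end{proof}

\section{Quasisimilarity to the Shift\label{sec:qs}}

When $H^{\infty}(T)$ is confluent and $T$ has a cyclic vector,
\cite[Theorem 7.4]{BDFP} states that the relation $T\sim S$ is
equivalent to each of the conditions (2), (3), and (4) below. In fact
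these three conditions always hold.

\begin{thm}
Let $T$ be as in Theorem \ref{thm:main}. Let $f:\DD\to\cH$ be such that
$\ker(\lambda I-T^{*})=\CC f(\lambda)$ for $\lambda\in\DD$, and set
$\cH_{0}=\bigvee\{T^{n}f(0):n\ge0\}$.
\begin{enumerate}
\item $T\sim S$ if and only if $T$ has a cyclic vector.
\item $T|\cH_{0}\prec S$.
\item There is an outer function $b\in H^{\infty}$ such that
$b\cdot(h/f(0))\in H^{2}$ for all $h\in\cH_{0}$.
\item With the same $b$, the function
$b(\lambda)\langle h,f(\bar{\lambda})\rangle/
\langle f(0),f(\bar{\lambda})\rangle$ belongs to $H^{2}$ for all
$h\in\cH_{0}$.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the identification of Section \ref{sec:structure}. A cyclic
vector $h$ for $T$ is an outer function, because $\gcd\cH=1$. The
corresponding operator $Y$ of Lemma \ref{lem:Y} is injective, and its
range contains an outer function, so it is dense by Lemma
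\ref{lem:lat}. Hence $S\prec T$, and $T\sim S$ by Theorem
\ref{thm:shift}. Conversely, if $S\prec T$, the image of the constant
function $1$ is cyclic for $T$. This proves (1).

Write the function $f(0)\in\cH$ as $\theta g$, with $\theta$ inner and
$g$ outer. By (a), the closure of $\cH_{0}$ in $H^{2}$ is
$\theta H^{2}$, so $h\mapsto h/\theta$ is a quasiaffinity which realizes
(2). The function $h/f(0)$ defined in Section \ref{sec:shift} is now the
ordinary quotient $h/(\theta g)$. Let $b$ be outer with
$|b|=\min\{1,|g|\}$ on $\TT$. Then $b/g\in H^{\infty}$, and
$b\cdot(h/f(0))=(b/g)(h/\theta)\in H^{2}$ for $h\in\cH_{0}$, which is
(3). By \eqref{eq:ker}, $f(\bar{\lambda})$ is a nonzero multiple of
$k_{\lambda}$. The meromorphic functions in (3) and (4) are therefore
the same.
\end{proof}

We close with a consequence of Theorem \ref{thm:shift} which does depend
on deeper work. According to \cite[Corollary 3.2]{gamal-trace}, a
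contraction $T$ on a separable space satisfies $T\prec S$ if and only if
it is of class $C_{10}$, $\dim\ker T^{*}=1$, and $I-T^{*}T$ is of trace
class. Confluence can therefore be recognized as follows.

\begin{cor}
Let $T$ be a completely nonunitary contraction on a separable space of
dimension greater than one. The algebra $H^{\infty}(T)$ is confluent if
and only if $T$ is of class $C_{10}$, $\dim\ker T^{*}=1$, and
$I-T^{*}T$ is of trace class.
\end{cor}

\end{document}
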